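\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}

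\begin{document}
\title{Remainder estimates to all orders for the long range interaction energy of arbitrarily many atoms and ions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground state energy of a neutral system with $M$ fixed nuclei at mutual distances at least $R$. Anapolitanos estimated the remainder in the van der Waals--London law for $R\geq CM^{4/3}$. He assumed that the electrons are spinless, that the atomic ground states are non-degenerate, and that the system dissociates into neutral atoms. We drop these three assumptions and compare the energy with a multipole series that is minimized over the charges of the ions. If every atom can bind an additional electron, as hydrogen with spin does, then the two agree up to $O(MR^{-n})$ for every $n$, with a threshold for $R$ and constants that are independent of $M$. For atoms without dipole moments the same holds with $n=9$. For arbitrary atoms it holds for every $n$ when $R\geq M^{1/5}$, and we give two-sided bounds for all $M$. As a consequence we obtain the leading term of the van der Waals force in a system of many atoms.
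\end{abstract}

\section{Introduction}

Two distant neutral atoms attract each other because the fluctuations of their dipole moments become correlated. London \cite{Lo} derived from perturbation theory that the resulting energy decays like the inverse sixth power of the distance. This law is applied to gases, liquids and crystals, which contain a macroscopic number of atoms. Moreover, most elements have degenerate ground states. One would therefore like to have an expansion that is valid for all kinds of atoms, at separations independent of their number, and with an error proportional to that number.

To state the problem, fix $M\geq2$ nuclei of charges $Z_i\in\N$ at points $y_i\in\R^3$, and put
\[
N=\sum_{i=1}^M Z_i,\qquad Z=\max_i Z_i,\qquad R=\min_{i\neq j}|y_i-y_j|.
\]
The one-electron space $\fh$ is either $L^2(\R^3)$ or $L^2(\R^3;\mathbb{C}^2)$, so the electrons may or may not have spin. We denote by $E(y)$ the ground state energy of
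\[
H(y)=\sum_{k=1}^N\Big(-\Delta_{x_k}-\sum_{i=1}^M\frac{Z_i}{|x_k-y_i|}\Big)+\sum_{k<l}\frac1{|x_k-x_l|}+\sum_{i<j}\frac{Z_iZ_j}{|y_i-y_j|}
\]
on $\wedge^N\fh$. For an integer $q\leq Z_i$, the ion with nuclear charge $Z_i$ and total charge $q$ is described by
\[
H_{i,q}=\sum_{k=1}^{Z_i-q}\Big(-\Delta_{z_k}-\frac{Z_i}{|z_k|}\Big)+\sum_{k<l}\frac1{|z_k-z_l|}\qquad\text{on }\wedge^{Z_i-q}\fh .
\]
Let $E_{i,q}=\inf\sigma(H_{i,q})$, with $E_{i,Z_i}=0$. We call the charge $q$ \emph{bound} at the site $i$ if $q=Z_i$ or $E_{i,q}<E_{i,q+1}$. All charges $0\leq q\leq Z_i$ are bound. The interaction energy is $W(y)=E(y)-\sum_iE_{i,0}$. Two assumptions are customary in its study.
\begin{itemize}
\item[(E')] $\sum_iE_{i,0}<\sum_iE_{i,q_i}$ for all $q\in\Z^M\setminus\{0\}$ with $q_i\leq Z_i$ and $\sum_iq_i=0$.
\item[(D)] The ground state space of each $H_{i,0}$ is one-dimensional or, in the case with spin, irreducible under spin rotations.
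\end{itemize}
Property (E') is necessary for London's law \cite{AS}, but it is unproved in general. Condition (D) excludes every atom whose ground state has nonzero orbital angular momentum.

Morgan and Simon \cite{MS} obtained an asymptotic series for the energy of two atoms, and Lieb and Thirring \cite{LT} proved an attractive upper bound of order $R^{-6}$ without assumptions. Anapolitanos and Sigal \cite{AS} proved London's law for several atoms under (E') and a form of (D). Barbaroux, Hartig, Hundertmark and Vugalter \cite{BHHV} continued the expansion through the three-body term of order $R^{-9}$, and Anapolitanos and Lewin \cite{AL} treated molecules. For two atoms, Anapolitanos, Lewin and Roth \cite{ALR} required irreducibility for only one atom, and they differentiated the law in the non-degenerate case. The expansions in these papers are for fixed $M$.

The work closest to ours is \cite{A}, where the dependence on $M$ is estimated. For spinless electrons, under (D) and (E'), Anapolitanos proved that
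\begin{equation}\label{old}
\Big|W(y)+\sum_{i<j}\frac{\sigma_{ij}}{|y_i-y_j|^6}\Big|\leq C\Big(\sum_{i<j}\frac1{|y_i-y_j|^7}+\frac{M^4}{R^9}\big(1+N^Ze^{-cR}\big)\Big)\qquad\text{if }R\geq CN^{4/3}.
\end{equation}
Here $c$ and $C$ depend only on $Z$, and $\sigma_{ij}>0$ are London's constants, which we recall in \eqref{sigma}.

Our main theorem uses neither (D) nor (E'). Parts of it refer to one of the following conditions.
\begin{itemize}
\item[(A)] Every atom binds an additional electron: $E_{i,-1}<E_{i,0}$ for all $i$.
\item[(P)] No atom has a dipole moment: $\lan\varphi,\sum_kz_k\,\varphi\ran=0$ for every ground state $\varphi$ of every $H_{i,0}$.
\end{itemize}
Condition (P) holds whenever the ground states of each atom have a common parity. It therefore follows from (D), and it can fail only if an even and an odd level of some atom coincide.

We now define the expansion. Let $\cQ$ be the set of all $q\in\Z^M$ with $\sum_iq_i=0$ such that each $q_i$ is bound or equal to $-1$. Let $\nu(q)$ be the number of sites at which $q_i$ is not bound; under (A) it is always zero. The field of the other point charges at $y_i$ is
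\[
F_i(q)=\sum_{j\neq i}q_j\frac{y_i-y_j}{|y_i-y_j|^3}.
\]
Perturbation theory applies to bound ions in weak fields. Accordingly, we call the site $i$ \emph{active} if $q_i$ is bound and $|F_i(q)|\leq R^{-2/3}$. An active site carries the space $\wedge^{Z_i-q_i}\fh$, the operator $h_i=H_{i,q_i}-E_{i,q_i}$, and the multipole moments
\[
\mu_i^0=q_i,\qquad \mu_i^\alpha=-\frac1{\alpha!}\sum_kz_k^\alpha\quad\text{for multi-indices }\alpha\neq0 .
\]
An inactive site is treated as a point charge: its space is $\mathbb C$, and $h_i=0$, $\mu_i^0=q_i$, $\mu_i^\alpha=0$ for $\alpha\ne0$. On the tensor product of these spaces let $H_0=\sum_ih_i$. Let $P_i$ be the projection onto $\ker h_i$, and put $Q_i=1-P_i$ and $P=\prod_iP_i$. The term of degree $-m$ in the multipole expansion of the interaction is
\begin{equation}\label{Vm}
V^{(m)}=\sum_{i<j}V_{ij}^{(m)},\qquad V^{(m)}_{ij}=\sum_{|\alpha|+|\beta|=m-1}(-1)^{|\beta|}\big(\partial^{\alpha+\beta}|\cdot|^{-1}\big)(y_i-y_j)\,\mu_i^\alpha\mu_j^\beta .
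\end{equation}
In particular $V^{(2)}=-\sum_iF_i(q)\cdot\mu_i$, where $\mu_i=(\mu_i^\alpha)_{|\alpha|=1}$ is the dipole moment.

We use degenerate perturbation theory in the local Schrieffer--Wolff form of \cite{DFFR,BDL}. An \emph{interaction} is a family $\Phi=(\Phi_X)$ of operators, indexed by the sets $X$ of sites on which they act. We write $\Phi$ also for the operator $\sum_X\Phi_X$. In a commutator of interactions, the term $[\Phi_X,\Phi'_{X'}]$ is assigned to $X\cup X'$. We regard $V^{(2)}$ as a sum of one-site terms and $V^{(m)}$, $m\geq3$, as a sum of two-site terms. With $P_X=\prod_{i\in X}P_i$, $Q_X=1-P_X$ and $h_X=\sum_{i\in X}h_i$, put
\[
(\cO\Phi)_X=Q_X\Phi_XP_X+P_X\Phi_XQ_X,\qquad (\cL\Phi)_X=h_X^{-1}Q_X\Phi_XP_X-P_X\Phi_XQ_Xh_X^{-1}.
\]
Then $[\cL\Phi,H_0]=-\cO\Phi$. Define interactions $A^{(m)}$ and $Y^{(m)}$ by $A^{(m)}=\cL Y^{(m)}$ and the identity of formal power series
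\begin{equation}\label{SW}
\exp\Big(\ad\sum_{m\geq2}t^mA^{(m)}\Big)\Big(H_0+\sum_{m\geq2}t^mV^{(m)}\Big)=H_0+\sum_{m\geq2}t^m\big(Y^{(m)}+[A^{(m)},H_0]\big).
\end{equation}
This is a recursion, because $Y^{(m)}$ involves only the $A^{(k)}$ with $k<m$. Finally, let
\[
K^{(m)}(q,y)=PY^{(m)}P\big|_{\Ran P}.
\]
Once the active sites are fixed, this matrix is homogeneous of degree $-m$ in $y$. If $P$ has rank one, it is the usual Rayleigh--Schr\"odinger coefficient. Section \ref{sec:graphs} contains the proof of the following bounds.

\begin{lemma}\label{lem:K}
The $K^{(m)}(q,y)$ are well defined Hermitian matrices. For $R\geq1$, with $C$ depending only on $Z$ and $m$,
\[
\|K^{(m)}(q,y)\|\leq CMR^{-m/3},\qquad \|K^{(m)}(0,y)\|\leq CMR^{-m}.
\]
\end{lemma}

For $n\in\N$ we set
\begin{align*}
\cE_n(q,y)&=\sum_iE_{i,q_i}+\sum_{i<j}\frac{q_iq_j}{|y_i-y_j|}+\min\sigma\Big(\sum_{m=2}^{3n}K^{(m)}(q,y)\Big),\\
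\cE_n(y)&=\min_{q\in\cQ}\Big(\cE_n(q,y)+\frac{\nu(q)}R\Big).
\end{align*}

\begin{theorem}\label{thm:main}
For every $n\in\N$ there is a constant $C$, depending only on $Z$ and $n$, such that the following holds for all $M$ and all $y$ with $R\geq C$.

(i) Without any assumption on the atoms,
\[
\min_{q\in\cQ}\Big(\cE_n(q,y)-\frac{C\nu(q)}{R^{1/12}}\Big)-\frac{CM}{R^n}\ \leq\ E(y)\ \leq\ \cE_n(y)+\frac{CM}{R^n}.
\]

(ii) If Condition (A) holds, or if $R\geq M^{1/5}$, then
\begin{equation}\label{main}
|E(y)-\cE_n(y)|\leq\frac{CM}{R^n}.
\end{equation}

(iii) If Condition (P) holds, then \eqref{main} holds with $n=9$.
\end{theorem}

Under (E') the minimization over the charges can be omitted, either through order $R^{-8}$ or for polynomially many atoms. For $q=0$ all sites are active, and we write $K^{(m)}(y)=K^{(m)}(0,y)$.

\begin{theorem}\label{thm:neutral}
Assume Property (E') and let $n\in\N$. There is a constant $C$, depending only on $Z$ and $n$, such that the following holds for $R\geq C$.

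(i) If Condition (P) holds, then for all $M$
\[
\Big|W(y)-\min\sigma\Big(\sum_{m=5}^8K^{(m)}(y)\Big)\Big|\leq\frac{CM}{R^9}.
\]
The matrices in this sum are given by
\begin{equation}\label{low}
K^{(m)}(y)=PV^{(m)}P-\sum_{k+l=m,\ k,l\geq3}PV^{(k)}H_0^{-1}(1-P)V^{(l)}P,\qquad m\leq8.
\end{equation}

(ii) If $R\geq M^{1/5}$, or if Condition (P) holds and $R\geq CM^{1/9}$, then
\[
\Big|W(y)-\min\sigma\Big(\sum_{3\leq m<n}K^{(m)}(y)\Big)\Big|\leq\frac{CM}{R^n}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume (D) and (E'). There is a constant $C$, depending only on $Z$, such that for all $M$ and $R\geq C$
\begin{equation}\label{london}
\Big|W(y)+\sum_{i<j}\frac{\sigma_{ij}}{|y_i-y_j|^6}\Big|\leq C\Big(\sum_{i<j}\frac1{|y_i-y_j|^8}+\frac M{R^9}\Big).
\end{equation}
If in addition $R\geq M^{1/8}$, then at every point where $W$ is differentiable, hence almost everywhere,
\begin{equation}\label{force}
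\Big|-\nabla_{y_j}W(y)-\sum_{i\neq j}\frac{6\sigma_{ij}(y_i-y_j)}{|y_i-y_j|^8}\Big|\leq\frac C{R^9},\qquad j=1,\dots,M.
\end{equation}
\end{corollary}

\begin{remark}
Estimate \eqref{london} implies \eqref{old}. The force law was conjectured in \cite{A} with the remainder $O(\sum_{i\neq j}|y_i-y_j|^{-8})$. In its range of validity, \eqref{force} proves this for every atom that has a neighbor within distance $O(R^{9/8})$. We do not obtain the conjectured remainder for atoms that are more isolated.
\end{remark}

\begin{remark}
Hydrogen with spin satisfies (A) \cite{Be,Hi}. Thus \eqref{main} gives the energy of any number of hydrogen atoms to all orders, unconditionally. Here $q_i\in\{-1,0,1\}$ and the $K^{(m)}(q,y)$ are multiples of the identity, so $\cE_n(y)$ is the ground state energy of a classical lattice gas.
\end{remark}

\begin{remark}
Under (P), the matrix $K^{(5)}(y)$ is the quadrupole--quadrupole interaction. Its trace is zero, so it has a negative eigenvalue unless it vanishes. This is why a matrix replaces London's sum when (D) is dropped.
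\end{remark}

\begin{remark}
There is a heuristic reason to minimize over $q$ even under (E'). The atoms induce small dipole moments in each other. In a very large sample these can add up to a potential difference of order one, and it then pays to transfer electrons.
\end{remark}

\begin{remark}
If (A) fails, we do not obtain \eqref{main} for all $n$ and all $M$ simultaneously. The two sides of part (i) differ in the energy assigned to an electron that is not bound, and we expect that closing this gap requires an effective model with delocalized electrons. We also do not determine how the constants depend on $Z$.
\end{remark}

\textbf{Brief sketch of the proof of Theorem \ref{thm:main}.}
The proof of \eqref{old} rests on a spectral gap for the whole system. We use only the gaps of the individual ions.

For fixed charges, we conjugate the Hamiltonian by a truncation of the transformation \eqref{SW}. For short range interactions this yields an error proportional to $M$ \cite{BDL}. The dipole interaction, however, is not summable in three dimensions. We write the nested commutators as sums over connected graphs. A graph without a bridge gives an absolutely convergent sum, and a bridge is controlled by the Calder\'on--Zygmund inequality.

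The main difficulty is to bound $E(y)$ from below by these problems with fixed charges. After localization, some electrons may lie between the atoms, and some ions may be exposed to strong fields. We use the maximum principle to attach the stray electrons to sites of nonnegative charge without raising the energy. In an optimal arrangement no further transfer of an electron is profitable. This bounds the oscillation of the mean electrostatic potential, so the field is weak at all but $O(MR^{-n})$ sites. A weighted form of Gauss's law then bounds $\nu(q)$. The use of potential theory here is in the spirit of Baxter \cite{Ba}, and stability under the transfer of one electron is a familiar tool for classical Coulomb systems \cite{ES}.

\medskip
Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:graphs} contains the estimates for graphs. In Section \ref{sec:reform} we reduce Theorem \ref{thm:main} to three propositions, which are proved in Sections \ref{sec:SW} and \ref{sec:lower}. Theorem \ref{thm:neutral} and Corollary \ref{cor} are proved in Section \ref{sec:neutral}.

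\medskip
\textbf{Notation.}
\begin{itemize}
\item The positive constants $c,C$ may change from line to line. They depend only on $Z$, on the order of the expansion and on auxiliary exponents, and never on $M$, $y$ or $q$. From Section \ref{sec:reform} on, $R$ is larger than such a constant.
\item $D(\rho,\rho')=\iint|x-x'|^{-1}d\rho(x)d\rho'(x')$, and the potential of $\rho$ is $|\cdot|^{-1}*\rho$.
\item $g$ is a fixed smooth radial probability density supported in $B(0,1/4)$, and $g_L(x)=L^{-3}g(x/L)$.
\item $z=(z_1,z_2,\dots)$ denotes the electron coordinates of one site relative to its nucleus, and $|z|$ is their Euclidean norm.
\end{itemize}

\section{Preliminaries about many-body systems}\label{sec:prelim}

\subsection{Properties of the ions}
We use the following known facts; see \cite{HS} for the first three.
\begin{itemize}
\item The HVZ theorem: $\sigma_{\rm ess}(H_{i,q})=[E_{i,q+1},\infty)$ for $q<Z_i$. Hence $E_{i,q}\leq0$, and $E_{i,q}=E_{i,q+1}$ if $q$ is not bound.
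\item Zhislin's theorem: every $0\leq q\leq Z_i$ is bound, and $H(y)$ has a ground state.
\item Eigenfunctions belonging to the discrete spectrum decay exponentially.
\item Lieb's bound \cite{Li}: a bound ion has at most $2Z_i$ electrons.
\end{itemize}
Thus only finitely many bound ions occur for a given $Z$, and $|q_i|\leq Z$ for $q\in\cQ$. There is $\gamma>0$, depending only on $Z$, such that $h_i\geq\gamma Q_i$, and such that $E_{i,q+1}-E_{i,q}\geq\gamma$ for every bound $q<Z_i$. The state $\pi_i=P_i/\tr P_i$ is rotation invariant.

\begin{lemma}\label{lem:decay}
For every $k\in\N$ and $t\geq0$,
\[
\|(1+|z|)^ke^{-th_i}Q_if\|\leq Ce^{-\gamma t/4}\|(1+|z|)^{2k}f\|.
\]
\end{lemma}
\begin{proof}
This is the usual weighted semigroup estimate. Let $f_t=e^{-th_i}Q_if$ and $\varphi=(L+|z|)^{2k}$, with $L\geq1$ so large that $|\nabla\varphi|^2\leq\gamma\varphi^2/2$. First for bounded truncations of $\varphi$ we have
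\[
\frac d{dt}\|\varphi f_t\|^2=-2\lan\varphi f_t,h_i\varphi f_t\ran+2\big\||\nabla\varphi|f_t\big\|^2\leq\gamma\|\varphi f_t\|^2 .
\]
So $\|\varphi f_t\|\leq Ce^{\gamma t/2}\|\varphi f\|$. Now use $\|f_t\|\leq e^{-\gamma t}\|f\|$ and $\|\varphi^{1/2}f_t\|^2\leq\|\varphi f_t\|\|f_t\|$.
\end{proof}

\subsection{The multipole kernels}
Put $t_\alpha(i,j)=R^{|\alpha|+1}(\partial^\alpha|\cdot|^{-1})(y_i-y_j)$ for $i\neq j$, and $t_\alpha(i,i)=0$.

\begin{lemma}\label{lem:CZ}
If $|\alpha|\geq2$ and $1<p<\infty$, then the norm of the matrix $t_\alpha$ on $\ell^p$ is bounded in terms of $\alpha$ and $p$.
\end{lemma}
\begin{proof}
For $|\alpha|\geq3$ the rows and columns are uniformly summable. For $|\alpha|=2$, Newton's theorem gives
\[
R^3\int g_R(x-y_i)\,\partial^\alpha\big(|\cdot|^{-1}*g_R\big)(x-y_j)\,dx=t_\alpha(i,j)+c_\alpha\delta_{ij},
\]
with $c_\alpha$ independent of $R$. The functions $g_R(\cdot-y_i)$ have disjoint supports. The claim therefore follows from H\"older's inequality and the Calder\'on--Zygmund inequality $\|\partial^\alpha(|\cdot|^{-1}*f)\|_{L^p}\leq C\|f\|_{L^p}$ \cite{St}.
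\end{proof}

\section{Proof of Lemma \ref{lem:K}}\label{sec:graphs}

By a graph $G$ we mean a connected graph on the vertices $1,\dots,k$, with multiple edges allowed and without loops. Each edge $e$ has ordered endpoints $e^-,e^+$ and carries a multi-index $\alpha_e$ with $|\alpha_e|\geq2$. For a tuple of sites $\bi=(i_1,\dots,i_k)$ put $t_G(\bi)=\prod_et_{\alpha_e}(i_{e^-},i_{e^+})$. In this section, $\|f\|_p=(M^{-1}\sum_i|f(i)|^p)^{1/p}$ for functions on the sites.

\begin{lemma}\label{lem:scalar}
If $1\leq p_v<\infty$ and $\sum_v1/p_v\leq1$, then
\[
\Big|\sum_\bi t_G(\bi)\prod_vf_v(i_v)\Big|\leq CM\prod_v\|f_v\|_{p_v},
\]
where $C$ depends only on $G$ and the exponents.
\end{lemma}
\begin{proof}
The norms increase with $p$, so we may assume $\sum_v1/p_v=1$. We use induction on $k$. The case $k=1$ is trivial.

Suppose that $G$ has a bridge $e$, that is, an edge whose removal leaves two components $G_\pm\ni e^\pm$. The sum equals $\sum_{i,j}u_-(i)t_{\alpha_e}(i,j)u_+(j)$, where $u_\pm(i)$ is the sum for $G_\pm$ with the vertex $e^\pm$ fixed at $i$. Let $1/r_\pm=\sum_{v\in G_\pm}1/p_v$. These are conjugate exponents in $(1,\infty)$. Apply the induction hypothesis to $G_\pm$, with $f_{e^\pm}$ multiplied by a test function in $\ell^{r_\mp}$. By duality, $\|u_\pm\|_{r_\pm}\leq C\prod_{v\in G_\pm}\|f_v\|_{p_v}$. Lemma \ref{lem:CZ} completes this case.

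Suppose that $G$ has $L\geq2$ edges and no bridge. Identify the site $i$ with a point of $\Z^3$ nearest to $2y_i/R$. This map is injective, and $|t_\alpha(i,j)|\leq C(1+|i-j|)^{-3}$. With $\omega_e=(1+|i_{e^-}-i_{e^+}|)^{-3}$, the inequality of arithmetic and geometric means gives
\[
\prod_e\omega_e\leq\frac1L\sum_{e'}\prod_{e\neq e'}\omega_e^{L/(L-1)}.
\]
The graph remains connected after removing $e'$, and we keep only the factors of one of its spanning trees. Fix the differences $i_{e^-}-i_{e^+}$ along this tree and sum over $i_1$ by H\"older's inequality. The sum over the differences converges, since $3L/(L-1)>3$.
\end{proof}

An interaction is called \emph{elementary} if it has the form
\begin{equation}\label{elem}
\Phi_X=\sum_{\substack{i_1,\dots,i_k\text{ distinct}\\ \{i_1,\dots,i_k\}=X}}t_G(\bi)\prod_{v=1}^kB_{v,i_v},
\end{equation}
where $B_{v,i}$ acts on the site $i$ and $\|B_{v,i}\|\leq1$. An interaction has \emph{size} $s$ if it is an integral of elementary interactions against a complex measure of total variation at most $Cs$. The graphs will always come from a finite list determined by the order of the expansion.

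\begin{lemma}\label{lem:size}
Let $\Phi$ and $\Phi'$ have sizes $s$ and $s'$, and let $\cN=\sum_iQ_i$.

(a) The interactions $\cO\Phi$ and $\cL\Phi$ have size $s$, and $[\Phi,\Phi']$ has size $ss'$.

(b) $\|\sum_X\Phi_X\|\leq CsM$.

(c) For $0<\vartheta<1$ and every unit vector $\Psi$,
\[
\Big|\sum_X\lan\Psi,Q_X\Phi_XQ_X\Psi\ran\Big|\leq CsM^{1-\vartheta}\lan\Psi,\cN\Psi\ran^\vartheta .
\]
\end{lemma}
\begin{proof}
It suffices to consider elementary interactions.

(a) For $\cO$ use $Q_X=1-P_X$. For $\cL$ use
\begin{equation}\label{resolvent}
h_X^{-1}Q_X=\sum_{\emptyset\neq X'\subset X}\int_0^\infty P_{X\setminus X'}\prod_{i\in X'}e^{-th_i}Q_i\,dt
\end{equation}
and $\|e^{-th_i}Q_i\|\leq e^{-\gamma t}$. In a commutator, only tuples with a common site contribute. Group them according to which vertices of the two graphs occupy the same site. Each group is a difference of two elementary interactions, whose graph is obtained by identifying these vertices. This graph is connected and has no loops.

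(b) We use the standard decoupling by a random partition. After splitting each $B_{v,i}$ into real and imaginary parts, we may assume it is self-adjoint. Give the sites independent, uniformly distributed colors in $\{1,\dots,k\}$. Then $\sum_X\Phi_X$ is $k^k$ times the expectation of the sum over those $\bi$ for which every $i_v$ has color $v$. For a fixed coloring, each site carries a single self-adjoint operator. By the spectral theorem we may replace these operators by numbers $f_v(i)\in[-1,1]$, with $f_v(i)=0$ unless $i$ has color $v$. Lemma \ref{lem:scalar} gives the claim.

(c) Insert $Q_X=\sum_vQ_{i_v}\prod_{u<v}P_{i_u}$ on both sides of \eqref{elem}. We obtain finitely many elementary interactions, each having vertices $v,v'$ with $B_{v,i}=Q_iB_{v,i}$ and $B_{v',i}=B_{v',i}Q_i$ for all $i$. Color the sites as in (b), and diagonalize only the operators of the colors other than $v,v'$. We fix their spectral variables. By Jensen's inequality, it suffices to prove the bound for each normalized fiber of $\Psi$, again denoted by $\Psi$. On such a fiber the diagonalized operators are numbers in $[-1,1]$. Put $\eta(i)=\|Q_i\Psi\|\leq1$ at sites of color $v$ or $v'$, and $\eta(i)=0$ elsewhere. Let $p=2/\vartheta$.

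If $v=v'$, take $f_v(i)=\lan\Psi,B_{v,i}\Psi\ran$, so that $|f_v|\leq\eta^2$, and apply Lemma \ref{lem:scalar} with $p_v=p/2$. If $v\neq v'$, write
\[
\lan B_{v,i}^*\Psi,B_{v',j}\Psi\ran=\mathbb E\,\overline{f_v(i)}f_{v'}(j),
\]
where $f_v(i)$ and $f_{v'}(j)$ are obtained by pairing the two vectors with one standard Gaussian vector in the span of all of them. Then $\mathbb E|f_v(i)|^p\leq C\eta(i)^p$, and likewise for $v'$. Apply Lemma \ref{lem:scalar} with $p_v=p_{v'}=p$ and take the expectation. In both cases the other exponents are chosen large, and the resulting bound is
\[
CM\|\eta\|_p^2\leq CM^{1-\vartheta}\Big(\sum_i\eta(i)^2\Big)^\vartheta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
The interactions $R^{2/3}V^{(2)}$ and $R^kV^{(k)}$, $k\geq3$, are finite sums of expressions \eqref{elem}, except that the one-site operators are polynomials in $z$. Apply the algebraic rules from the proof of Lemma \ref{lem:size}(a) to the recursion \eqref{SW}. They express $Y^{(m)}$ as a finite sum of time integrals of expressions \eqref{elem}. Each has a prefactor at most $CR^{-m/3}$. If $q=0$, then $V^{(2)}=0$ and the prefactor is at most $CR^{-m}$.

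Every $B_{v,i}$ is now a product of boundedly many of the factors
\[
\mu_i^\alpha,\qquad R^{2/3}F_i(q)\cdot\mu_i,\qquad P_i,\qquad e^{-th_i}Q_i,
\]
and every time variable occurs at some vertex. By Lemma \ref{lem:decay}, all these expressions make sense on functions that decay faster than every power, and $\prod_v\max_i\|P_iB_{v,i}P_i\|$ decays exponentially in the time variables. Lemma \ref{lem:size}(b) gives the bounds. By induction $Y^{(m)}_X$ is symmetric and $A^{(m)}_X$ is antisymmetric, so $K^{(m)}$ is Hermitian.
\end{proof}

\section{Reformulation of Theorem \ref{thm:main}}\label{sec:reform}

We compare both $E(y)$ and $\cE_n(q,y)$ with a model in which the multipoles are cut off. Let
\[
a=R^{1/12},\qquad b=\frac a{4Z}.
\]
Fix $\theta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, such that $\theta$ and $\sqrt{1-\theta^2}$ are smooth. At the site $i$ let $\theta_i=\theta(|z|/a)$, let $T_i$ be the indicator function of $|z|\geq b/2$, and put
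\begin{equation}\label{rho}
\rho_i=q_i\delta_{y_i}+\lambda_i,\qquad\lambda_i=\theta_i^2\sum_k\big(\delta_{y_i}-\delta_{y_i+z_k}\big).
\end{equation}
The measure $\lambda_i$ depends on $z$, has total charge zero, and is supported in $B(y_i,a)$. For $q\in\cQ$ and $\tau\in\R$ define
\[
\HH_q(\tau)=\sum_iE_{i,q_i}+\sum_{i\text{ active}}(h_i+\tau T_i)+\sum_{i<j}D(\rho_i,\rho_j)
\]
on the space on which $H_0$ acts. Here $\lambda_i=0$ at the inactive sites.

\begin{proposition}\label{prop:SW}
Let $q\in\cQ$ and $|\tau|\leq C_0a^{-2}$. Then, with $C$ depending also on $C_0$,
\[
|\inf\sigma(\HH_q(\tau))-\cE_n(q,y)|\leq CMR^{-n}.
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
There is $0<\tau\leq Ca^{-2}$ such that for all $q\in\cQ$
\[
E(y)\leq\inf\sigma(\HH_q(\tau))+C\nu(q)R^{-2}+CMR^{-n}.
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
There are $0<\tau\leq Ca^{-2}$ and $q\in\cQ$ such that
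\begin{equation}\label{lower}
E(y)\geq\inf\sigma(\HH_q(-\tau))-C\nu(q)/a-CMR^{-n}.
\end{equation}
This $q$ satisfies $\nu(q)=0$ if $M\leq R^5$, and $\nu(q)\leq CaMR^{-9}$ if (P) holds.
\end{proposition}

The three estimates together give part (i) of Theorem \ref{thm:main}. They also show that, for the $q$ of Proposition \ref{prop:lower},
\[
E(y)\geq\cE_n(y)-C\nu(q)/a-CMR^{-n}.
\]
Parts (ii) and (iii) follow from the statements about $\nu(q)$ and from $\nu=0$ under (A).

\section{Proof of Propositions \ref{prop:SW} and \ref{prop:upper}}\label{sec:SW}

\subsection{Proof of Proposition \ref{prop:SW}}
Let $n'=12n$, so that $a^{-n'}=R^{-n}$. Define $\tilde V^{(m)}$ by replacing $\mu_i^\alpha$ with $\theta_i^2\mu_i^\alpha$ in \eqref{Vm} for $\alpha\neq0$, and by adding $\tau\sum_iT_i$ when $m=2$. The Taylor expansion of $D(\rho_i,\rho_j)$ through degree $-n'$ has a remainder at most $Ca^{n'}|y_i-y_j|^{-n'-1}$. Hence, in operator norm,
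\[
\HH_q(\tau)=\sum_iE_{i,q_i}+\sum_{i<j}\frac{q_iq_j}{|y_i-y_j|}+H_0+\tilde V+O(MR^{-n}),\qquad\tilde V=\sum_{m=2}^{n'}\tilde V^{(m)}.
\]
The interaction $\tilde V^{(2)}$ has size $aR^{-2/3}+a^{-2}$, and $\tilde V^{(m)}$ has size $a^{m-1}R^{-m}$ for $m\geq3$. So $\tilde V^{(m)}$ has size $a^{-m}$ for every $m$. Let $\tilde A^{(m)},\tilde Y^{(m)},\tilde K^{(m)}$ be the results of the recursion \eqref{SW} for these interactions. By Lemma \ref{lem:size}(a), $\tilde A^{(m)}$ and $\tilde Y^{(m)}$ have size $a^{-m}$. Denote their sums over $2\leq m\leq n'$ by $A$ and $Y$.

The operator $A$ is bounded and anti-self-adjoint. It preserves the domain of $H_0$, and $[A,H_0]=-\cO Y$. We apply Taylor's formula to $e^{tA}(H_0+\tilde V)e^{-tA}$. By unitarity and Lemma \ref{lem:size}, the remainder after $n'$ terms has norm at most
\[
\|(\ad A)^{n'}\tilde V\|+\|(\ad A)^{n'-1}\cO Y\|\leq CMa^{-2n'}.
\]
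In the retained terms, the commutators of total degree greater than $n'$ have norm at most $CMa^{-n'}$. The others are given by \eqref{SW}. Therefore
\begin{equation}\label{normal}
e^A(H_0+\tilde V)e^{-A}=H_0+\sum_X\big(P_XY_XP_X+Q_XY_XQ_X\big)+O(MR^{-n}).
\end{equation}

Let $\kappa$ be the lowest eigenvalue of $PYP|_{\Ran P}=\sum_m\tilde K^{(m)}$. Trial vectors in $\Ran P$ show that $\inf\sigma(H_0+\tilde V)\leq\kappa+CMR^{-n}$.

For the lower bound let $\Lambda=\bigotimes_i\Lambda_i$, where $\Lambda_i(B)=P_iBP_i+\tr(\pi_iB)Q_i$. This map is completely positive, $\Lambda(P)=1$, and $\Lambda(Y)=\Lambda(PYP)$. Hence $\Lambda(Y)\geq\kappa$. The operator $\Lambda(Y_X)$ acts on $X$, commutes with $P_X$, and has the same $P_X$ block as $Y_X$. So the main term in \eqref{normal} equals
\[
H_0+\Lambda(Y)+\sum_XQ_X\big(Y_X-\Lambda(Y_X)\big)Q_X .
\]
The interaction $(Y_X-\Lambda(Y_X))$ has size $a^{-2}$. By Lemma \ref{lem:size}(c) and Young's inequality, the expectation of this operator in any unit vector is at least
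\[
\kappa+\gamma\lan\cN\ran-Ca^{-2}M^{1-\vartheta}\lan\cN\ran^\vartheta\geq\kappa-CMa^{-2/(1-\vartheta)}.
\]
For $1-\vartheta=1/(6n)$ the error is $CMR^{-n}$.

It remains to remove the cutoffs. Expand $\tilde K^{(m)}$ as in the proof of Lemma \ref{lem:K}, and write $\theta_i^2=1-(1-\theta_i^2)$. Every term of $\tilde K^{(m)}-K^{(m)}$ then contains a factor $1-\theta_i^2$ or $T_i$. Both are bounded by $C(|z|/a)^{n'}$. The proof of Lemma \ref{lem:K} therefore gives $\|\tilde K^{(m)}-K^{(m)}\|\leq CMa^{-n'}$. By the same lemma, the terms $K^{(m)}$ with $3n<m\leq n'$ are $O(MR^{-n})$. \qed

\subsection{Proof of Proposition \ref{prop:upper}}
For a bound ion let $\pi_i'$ be the normalization of $\theta_i\pi_i\theta_i$. This state is rotation invariant, and $\tr(h_i\pi_i')\leq Ce^{-ca}$. Given a state $\Gamma$ for $\HH_q(\tau)$, apply at every active site the map
\[
\Gamma\mapsto\theta_i\Gamma\theta_i+\pi_i'\otimes\tr_i\big((1-\theta_i^2)\Gamma\big),
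\]
where $\tr_i$ is the partial trace. This map is completely positive and preserves the trace. By the IMS localization formula and $h_i\geq0$, we have $\theta_ih_i\theta_i\leq h_i+Ca^{-2}T_i$. So the new expectation of $h_i$ is at most the old expectation of $h_i+\tau T_i$, with $\tau=Ca^{-2}$.

At an inactive site with a bound charge we place $\pi_i'$. At a site with the unbound charge $-1$ we place the neutral atom in its state $\pi_i'$, together with one electron in a radial orbital supported in $R/8\leq|x-y_i|\leq R/4$. By Newton's theorem and $E_{i,-1}=E_{i,0}$, this site has energy at most $E_{i,-1}+CR^{-2}$.

The electrons of different sites now occupy disjoint balls, so antisymmetrization gives a state on $\wedge^N\fh$ with the same energy. Seen from the other balls, each rotation invariant component acts as the point charge $q_i$. Hence the Coulomb interaction of the sites $i$ and $j$ equals $\tr(\Gamma D(\rho_i,\rho_j))$. Minimizing over $\Gamma$ proves the claim. \qed

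\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

\subsection{Arrangements of ions and electrons}
We introduce a larger variational problem, in which charge can be moved without changing the quantum state. An \emph{arrangement} consists of the following data:
\begin{itemize}
\item charges $q_i$, each bound or equal to $-1$, with $\ell:=\sum_iq_i\geq0$;
\item positions $x_1,\dots,x_\ell\in\R^3$ of classical electrons, which we call \emph{loose};
\item a set $S$ of \emph{frozen} sites and integers $0\leq n_i\leq2Z$, such that $q_i$ is bound and $n_i=Z_i-q_i$ for $i\notin S$;
\item a density matrix on $\bigotimes_i\wedge^{n_i}\fh$, whose expectations we denote by $\lan\cdot\ran$.
\end{itemize}
The measures $\lambda_i,\rho_i$ are given by \eqref{rho} at every site. Thus a frozen site still has multipoles, but its charge $q_i$ is not tied to $n_i$. In this section $h_i=H_{i,q_i}-E_{i,q_i}$ for all $i\notin S$, and $P_i,Q_i,\pi_i$ refer to this operator.

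Let $w(x)=1/\max\{|x|,R/4\}$. This is the potential of the uniform probability measure on a sphere of radius $R/4$. Let $\mathcal U$ be the sum of the interactions through $w$ of all pairs among $\rho_1,\dots,\rho_M,-\delta_{x_1},\dots,-\delta_{x_\ell}$. For two sites this interaction equals $D(\rho_i,\rho_j)$. The energy of an arrangement is
\[
\cF=\sum_iE_{i,q_i}+\sum_{i\notin S}\lan h_i-\tau T_i\ran+\lan\mathcal U\ran+\frac{|S|}a-\epsilon\,\nu(q),\qquad\tau=\frac{C_1}{a^2},\quad\epsilon=\frac{C_2+3}a .
\]
The constants $C_1,C_2$ are fixed in Lemma \ref{lem:IMS}. Let $\cF_*$ be the infimum of $\cF$ over the arrangements with $\ell=0$. It is finite, since $\cQ$ is finite and $\mathcal U$ is bounded.

We write $\bar\rho_i=\lan\rho_i\ran$ and $\bar\lambda_i=\lan\lambda_i\ran$. The mean potential and its distance from the supremum are
\[
\phi=w*\Big(\sum_i\bar\rho_i-\sum_k\delta_{x_k}\Big),\qquad u=\sup\phi-\phi .
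\]
Let $\hat\rho_i$ be the measure obtained by sweeping $\bar\rho_i$ onto the sphere $\Sigma_i=\partial B(y_i,R/3)$ with the Poisson kernel. Its density with respect to the uniform probability measure on $\Sigma_i$ is $q_i+O(a/R)$. In particular, $\hat\rho_i$ has the sign of $q_i$ when $q_i\neq0$. Its potential equals $w*\bar\rho_i$ outside $\Sigma_i$, and both are $O(1/R)$ inside.

\begin{lemma}\label{lem:max}
Every arrangement has the following properties.

(a) $u(x')\leq C(u(x)+1/R)$ whenever $|x-x'|\leq R$.

(b) There is a site $j$ with $q_j\geq0$ and $u(y_j)\leq C/R$.

(c) If $\ell=0$, there is a site $j$ with $q_j\leq0$ and $\sup u\leq C(u(y_j)+1/R)$.
\end{lemma}
\begin{proof}
(a) Let $\phi_+$ be the contribution to $\phi$ of the positive parts of the $\bar\rho_i$, restricted to $B(x,10R)$. Then $0\leq\phi_+\leq C/R$, and $u+\phi_+$ is nonnegative and superharmonic in $B(x,9R)$. By the Riesz decomposition in this ball, it is the sum of a nonnegative harmonic function and a positive superposition of Green potentials of uniform probability measures on spheres of radius $R/4$. If such a sphere misses $B(x,2R)$, its Green potential is harmonic there. Otherwise its Green potential lies between $c/R$ and $4/R$ on $B(x,R)$. So every term satisfies Harnack's inequality on $B(x,R)$ with a universal constant, and so does $u+\phi_+$.

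(b) Let $\hat\phi$ be obtained from $\phi$ by replacing each $w*\bar\rho_i$ with the potential of $\hat\rho_i$. Then $|\phi-\hat\phi|\leq C/R$. The function $\hat\phi$ is continuous and tends to zero at infinity. Its mean over large spheres vanishes, since the total charge is zero. Hence it attains its maximum and its minimum. It is subharmonic off the spheres $\Sigma_j$ with $q_j\geq0$, and at least one such sphere exists. By the maximum principle, the maximum is attained on one of them. At that point $u\leq C/R$, and (a) gives the claim.

(c) If $\ell=0$, then $\hat\phi$ is superharmonic off the spheres with $q_j\leq0$. So its minimum is attained on one of these, and we use (a) again.
\end{proof}

Let $x$ be the position of a loose electron and let $q_j\geq0$. To \emph{attach} this electron to $j$, we delete it, lower $q_j$ by one, and add $j$ to $S$. The density matrix is unchanged. This changes $\lan\mathcal U\ran$ by $u(y_j)-u(x)+O(1/R)$, where the error accounts for self-interactions. Freezing $j$ costs at most $1/a+\tau$. If $q_j-1$ is not bound, then $E_{j,q_j}$ is unchanged and $\nu$ increases by one. So the change of $\cF$ is at most
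\begin{equation}\label{attach}
u(y_j)-u(x)+\frac2a-\begin{cases}\gamma&\text{if $q_j-1$ is bound,}\\ \epsilon&\text{otherwise.}\end{cases}
\end{equation}
Since $\epsilon\leq\gamma$, Lemma \ref{lem:max}(b) shows that
\begin{equation}\label{best}
\text{a loose electron at $x$ can be attached so that $\cF$ decreases by at least $u(x)+C_2/a$.}
\end{equation}

\subsection{Localization}
\begin{lemma}\label{lem:IMS}
If $C_1$ and $C_2$ are large enough, depending only on $Z$, then $E(y)\geq\cF_*$.
\end{lemma}
\begin{proof}
Let $\chi_i(x)=\theta(|x-y_i|/b)$ for $1\leq i\leq M$, and $\chi_0=(1-\sum_{i\geq1}\chi_i^2)^{1/2}$. Apply the IMS formula to $H(y)$ with the partition of unity $\prod_k\chi_{\iota(k)}(x_k)$, where $\iota$ runs over all maps $\{1,\dots,N\}\to\{0,\dots,M\}$. The localization error is a one-electron potential. It is bounded by $Ca^{-2}$ and supported in the shells $b/2\leq|x-y_i|\leq b$.

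Fix $\iota$ and let $N_i=|\iota^{-1}(i)|$. For $i\geq1$ let $n_i\leq N_i$ be the largest integer such that $q_i=Z_i-n_i$ is bound. Then $n_i\leq2Z$ and $E_{i,Z_i-N_i}=E_{i,q_i}$. At each site we retain $n_i$ electrons, and we declare all other electrons loose. Their number is $\ell=\sum_iq_i$. Put $S=\{i:n_i<N_i\}$, so that $|S|\leq\ell$. On the support of the localized wave function we have $\theta_i=1$, so $\rho_i$ is the actual charge of the nucleus and the retained electrons. The localization error is at most $\tau\sum_{i\notin S}T_i+C\ell/a^2$, if $C_1$ is large.

We now replace the Coulomb kernel by $w$ in all interactions that involve a loose electron. For an electron with $\iota(k)=0$ this lowers the repulsion. It changes the attraction to at most one nucleus, by at most $2Z/b$. Between particles in different balls $B(y_i,b)$ nothing changes. It remains to consider the particles in one ball with $i\in S$. On the localized wave function we have both
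\[
H_{i,Z_i-N_i}\geq E_{i,q_i}\qquad\text{and}\qquad H_{i,Z_i-N_i}\geq-\frac{Z^2N_i}4+\frac1{2b}\binom{N_i}2 .
\]
Take the convex combination with weight $8b/R$ on the second bound. Since $E_{i,q_i}\leq0$ and $N_i\leq(2Z+1)(N_i-n_i)$, we get
\[
H_{i,Z_i-N_i}\geq E_{i,q_i}+\frac4R\binom{N_i}2-\frac{Ca}R(N_i-n_i).
\]
The middle term dominates the terms of $\mathcal U$ that involve only particles of this ball.

The operator that remains is a multiplication operator in the variables of the loose electrons. Once these variables are fixed, the normalized wave function defines an arrangement with $\nu(q)=0$. We conclude that $E(y)\geq\inf(\cF-C_2\ell/a)$ for a suitable $C_2$, where the infimum is over all such arrangements. Applying \eqref{best} $\ell$ times gives $\cF-C_2\ell/a\geq\cF_*$.
\end{proof}

\subsection{Proof of the estimate \eqref{lower}}
For the rest of the paper, fix an arrangement with $\ell=0$ and
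\begin{equation}\label{almost}
\cF\leq\cF_*+R^{-n-6}.
\end{equation}
Its charges form the element $q\in\cQ$ of Proposition \ref{prop:lower}. We write $\nu=\nu(q)$.

Let $e_i$ be the supremum over $B(y_i,a)$ of the modulus of the field of the point charges $q_j\delta_{y_j}$, $j\neq i$. Let $f_i$ be the same quantity for the measures $\lambda_j$, $j\neq i$. It is a function of the electron coordinates at the other sites. The interaction of $\lambda_i$ with the other sites satisfies
\begin{equation}\label{U}
U_i:=\sum_{j\neq i}D(\lambda_i,\rho_j),\qquad|U_i|\leq C\min\{|z|,a\}\,(e_i+f_i).
\end{equation}
Let $d_j=\int(x-y_j)\,d\lambda_j(x)$, so that $|d_j|\leq Ca$. On $B(y_i,a)$, the field of $\lambda_j$ differs from the field at $y_i$ of the point dipole $d_j$ by at most $Ca^2|y_i-y_j|^{-4}$. These errors sum to at most $CR^{-3}$. Lemma \ref{lem:CZ} therefore gives, for all values of the electron coordinates,
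\begin{equation}\label{fp}
\sum_if_i^p\leq CR^{-3p}\sum_j(1+|d_j|^p)\leq CM(aR^{-3})^p,\qquad1<p<\infty .
\end{equation}
Put $\bar f_i=\lan f_i^4\ran^{1/4}$, and let $\cB=\{i:\bar f_i>1/R\}$ be the set of sites with a large multipole field. On $\cB$ we have $1+\bar f_i\leq2(R\bar f_i)^p$. So \eqref{fp} with a large $p$ yields
\begin{equation}\label{bad}
\sum_{i\in\cB}(1+\bar f_i)\leq CMR^{-n-7}.
\end{equation}

\begin{lemma}\label{lem:field}
For all $i$ we have $e_i\leq C/R+\bar f_i$. Every frozen site with a bound charge belongs to $\cB$.
\end{lemma}
\begin{proof}
Let $q_i\leq0$. Freeze $i$, raise its charge to $Z_i$, and put $Z_i-q_i$ loose electrons at $y_i$. This leaves $\phi$ unchanged and increases $\cF$ by at most $C$. Now attach these electrons by \eqref{best}. The first one lowers $\cF$ by at least $u(y_i)$, and the others do not raise it. By \eqref{almost}, $u(y_i)\leq C$. Lemma \ref{lem:max}(c) shows that $u\leq C$ everywhere.

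Thus, for every $i$, the function $\phi-w*\bar\rho_i$ is harmonic in $B(y_i,R/2)$ and has oscillation at most $C$. Its gradient is at most $C/R$ on $B(y_i,a)$. Subtracting the mean field of the $\lambda_j$ proves the first claim.

Suppose that $i\in S\setminus\cB$ has a bound charge. Remove $i$ from $S$ and replace its tensor factor by the ion of charge $q_i$ in the state $\pi_i$. By Newton's theorem the new expectation of $U_i$ is zero. By \eqref{U}, the energy changes by at most $-1/a+Ca/R$. This contradicts \eqref{almost}.
\end{proof}

For a set $J\supset S\cup\cB$, let $\rho_i^J=q_i\delta_{y_i}$ if $i\in J$ and $\rho_i^J=\rho_i$ otherwise. Put
\[
\cF_J=\sum_iE_{i,q_i}+\sum_{i\notin J}\lan h_i-\tau T_i\ran+\sum_{i<j}\lan D(\rho_i^J,\rho_j^J)\ran .
\]
The interaction that has been removed is $\sum_{i\in J}U_i-\sum_{i<j,\ i,j\in J}D(\lambda_i,\lambda_j)$. By \eqref{U}, \eqref{bad} and Lemma \ref{lem:field}, the expectation of the first sum is $O(a|J|/R+MR^{-n})$. By \eqref{fp} for the sites in $J$ alone, the second sum is $O(a^2R^{-3}|J|)$. Since $\nu\leq|J|$ and $h_i-\tau T_i\geq-\tau$, Lemma \ref{lem:IMS} gives
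\begin{equation}\label{FJ}
E(y)\geq\cF_J-C|J|/a-CMR^{-n}.
\end{equation}

Take $J=S\cup\cB$. By Lemma \ref{lem:field}, $|J|\leq\nu+|\cB|$. Every site outside $J$ has a bound charge and $|F_i(q)|\leq C/R$, so it is active. Restrict the density matrix to these sites, and put the active sites in $J$ into the states $\pi_i$. By Newton's theorem, the expectation of $\HH_q(-\tau)$ in the resulting state is at most $\cF_J$. Now \eqref{FJ} and \eqref{bad} imply \eqref{lower}.

\subsection{The number of unbound ions}
Suppose that $\nu\geq1$. We claim that
\begin{equation}\label{levels}
u(y_i)\leq C/a\quad\text{if $q_i$ is not bound},\qquad u(y_j)\geq\gamma/2\quad\text{if }q_j>0 .
\end{equation}
Indeed, raising an unbound charge $q_i=-1$ to $0$ and placing a loose electron at $y_i$ costs at most $\epsilon+C/R$. The first bound follows from \eqref{best} and \eqref{almost}. The second follows if we attach the electron to $j$ instead and use \eqref{attach}.

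If $M\leq R^5$, then for all $x$
\begin{equation}\label{small}
\sum_j|w*\bar\lambda_j(x)|\leq Ca\sum_j\max\{R,|x-y_j|\}^{-2}\leq CaR^{-2}M^{1/3}\leq CR^{-1/4}.
\end{equation}
By the maximum principle, $\sum_jq_jw(\cdot-y_j)$ attains its maximum on a sphere $\partial B(y_j,R/4)$ with $q_j>0$. For this $j$, \eqref{small} and Lemma \ref{lem:max}(a) give $u(y_j)\leq CR^{-1/4}$. This contradicts \eqref{levels}. Hence $\nu=0$ if $M\leq R^5$.

For general $M$ we need two lemmas on the neutral sites. Let $p_i=\lan d_i\ran$ be the mean dipole moment.

\begin{lemma}\label{lem:dipole}
Put $s_i=\lan f_i^2\ran+a^4\lan f_i^4\ran+R^{-6}+a^2\mathbf 1_\cB(i)$. Then $\sum_is_i\leq CR^{-6}(M+a^2\nu)$. If (P) holds and $q_i=0$, then $|p_i|^2\leq C(e_i^2+s_i)$.
\end{lemma}
\begin{proof}
Let $i\notin S\cup\cB$, and replace the density matrix $\Gamma$ by $P_i\Gamma P_i+\pi_i\otimes\tr_i(Q_i\Gamma)$. The state of the other sites does not change. The new expectation of $U_i$ is $\lan P_iU_iP_i\ran$, and that of $h_i-\tau T_i$ is nonpositive. By \eqref{almost},
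\[
\gamma\lan Q_i\ran\leq\tau\lan T_i\ran+2|\lan Q_iU_iP_i\ran|+|\lan Q_iU_iQ_i\ran|+R^{-6}.
\]
Here $\lan T_i\ran\leq2\lan Q_i\ran+Ce^{-ca}$. The function $G=e_i+f_i$ commutes with $P_i$. So \eqref{U} and the decay of the ground states give
\[
|\lan Q_iU_iP_i\ran|\leq C\lan Q_i\ran^{1/2}\lan G^2\ran^{1/2},\qquad|\lan Q_iU_iQ_i\ran|\leq Ca\lan Q_iG\ran\leq\frac\gamma4\lan Q_i\ran+Ca^4\lan G^4\ran .
\]
Since $e_i+\bar f_i\leq C/R$, we obtain
\begin{equation}\label{Q}
\lan Q_i\ran\leq C(e_i^2+s_i)\leq CR^{-2}.
\end{equation}
It follows that $\lan|d_i|^2\ran\leq C+Ca^2\lan Q_i\ran\leq C$. At the remaining sites, at most $\nu+|\cB|$ in number, we use $|d_i|\leq Ca$. The bound on $\sum_is_i$ now follows from \eqref{bad} and from \eqref{fp} with $p=2$ and $p=4$.

Assume (P) and $q_i=0$. If $i\in\cB$, then $|p_i|^2\leq Ca^2\leq Cs_i$. Otherwise $i\notin S$ by Lemma \ref{lem:field}, and $\|P_id_iP_i\|\leq Ce^{-ca}$ by (P). Hence $|p_i|\leq Ce^{-ca}+C\lan Q_i\ran^{1/2}+Ca\lan Q_i\ran$, and we use \eqref{Q}.
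\end{proof}

\begin{lemma}\label{lem:smear}
For every set $J'$ of sites there is a smooth, compactly supported vector field
\[
\Pi=\sum_{j\in J'}p_j\,g_R(\cdot-y_j)+\Pi',\qquad\|\Pi'\|_{L^2}^2\leq CMR^{-10},
\]
such that the potential of $-\dv\Pi$ differs from $\sum_{j\in J'}w*\bar\lambda_j$ by at most $C/R$ everywhere.
\end{lemma}
\begin{proof}
We smear the higher multipoles on the scale $L=R^4$. The distribution $\lambda_j'=\bar\lambda_j+p_j\cdot\nabla\delta_{y_j}$ has no charge and no dipole moment. We have $g_L*\lambda_j'=-\dv\Pi_j'$, where
\[
\Pi'_j(x)=\int\!\!\int_0^1(x'-y_j)\Big(g_L\big(x-y_j-t(x'-y_j)\big)-g_L(x-y_j)\Big)dt\,d\bar\lambda_j(x').
\]
This field is supported in $B(y_j,L)$ and bounded by $Ca^2L^{-4}$. Each point lies in at most $C(L/R)^3$ of these balls. So $\Pi'=\sum_{j\in J'}\Pi_j'$ satisfies $\|\Pi'\|^2_{L^2}\leq CMa^4R^{-3}L^{-2}\leq CMR^{-10}$.

Consider the contribution of the site $j$ to the difference of the potentials. By Newton's theorem it vanishes for $|x-y_j|\geq L$. It is at most $Ca^2|x-y_j|^{-3}$ for $R/2\leq|x-y_j|\leq L$, and at most $CaR^{-2}$ for $|x-y_j|\leq R/2$. The sum is at most $CaR^{-2}+Ca^2R^{-3}\log R\leq C/R$.
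\end{proof}

Assume now (P) and $\nu\geq1$. Take $J'=\{j:q_j=0\}$, and let $\psi$ be the potential of $\sum_{q_j\neq0}\hat\rho_j-\dv\Pi$. Then $|\psi-\phi|\leq C/R$. So $v=\sup\psi-\psi$ differs from $u$ by at most $C/R$.

We first bound the dipoles in terms of $\psi$. Let $\psi'$ be the potential of $-\dv\Pi'$, so that $\|\nabla\psi'\|_{L^2}\leq C\|\Pi'\|_{L^2}$. Let $q_i=0$, and subtract from $\psi-\psi'$ the potential of $-\dv(p_ig_R(\cdot-y_i))$. The result is harmonic in $B_i=B(y_i,R/2)$. On $B(y_i,a)$ its gradient differs from that of the potential of $\sum_{j\neq i}\bar\rho_j$ by at most $Ca^2R^{-4}$. The mean value property gives
\[
e_i^2\leq CR^{-3}\int_{B_i}\big(|\nabla\psi|^2+|\nabla\psi'|^2\big)+CR^{-6}|p_i|^2+Cs_i .
\]
Together with Lemma \ref{lem:dipole} this yields
\begin{equation}\label{pi}
|p_i|^2\leq CR^{-3}\int_{B_i}\big(|\nabla\psi|^2+|\nabla\psi'|^2\big)+Cs_i .
\end{equation}

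Let $k=108$, so that $a^{-k}=R^{-9}$, and let $\omega=(1+av)^{-k-1}\leq1$. Test Poisson's equation for $\psi$ with $(1+av)^{-k}$. The function $\psi$ is Lipschitz and $\nabla\psi=O(|x|^{-3})$ at infinity, so there is no boundary term, and
\[
\frac{ka}{4\pi}\int\omega|\nabla\psi|^2=\sum_{q_j\neq0}\int(1+av)^{-k}d\hat\rho_j+ka\int\omega\,\nabla\psi\cdot\Pi .
\]
By \eqref{levels} and Lemma \ref{lem:max}(a), each unbound ion contributes at most $-c$ to the sum, and each positive ion at most $Ca^{-k}$. The other negative ions contribute nonpositive terms. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gauss}
c\nu+ca\int\omega|\nabla\psi|^2\leq CMR^{-9}+Ca\int\omega|\Pi|^2 .
\end{equation}
By Lemma \ref{lem:max}(a), the values of $\omega$ on each $B_i$ are comparable. These balls are disjoint, so \eqref{pi} and Lemmas \ref{lem:dipole} and \ref{lem:smear} give
\[
\int\omega|\Pi|^2\leq CR^{-6}\int\omega|\nabla\psi|^2+CR^{-9}(M+a^2\nu).
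\]
We insert this in \eqref{gauss} and absorb the terms with $\nabla\psi$ and $\nu$ into the left side. The result is $\nu\leq CaMR^{-9}$. Proposition \ref{prop:lower} is proved, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:neutral} and of Corollary \ref{cor}}\label{sec:neutral}

\subsection{Proof of Theorem \ref{thm:neutral}}
Propositions \ref{prop:SW} and \ref{prop:upper} with $q=0$ give
\begin{equation}\label{up0}
E(y)\leq\cE_n(0,y)+CMR^{-n}.
\end{equation}
For the lower bound we use the arrangement \eqref{almost}. Let $I=\{i:q_i\neq0\}$. Property (E') implies
\begin{equation}\label{gap}
\sum_i(E_{i,q_i}-E_{i,0})\geq c|I|.
\end{equation}
To see this we split the ions into neutral groups of bounded size, as in \cite{A}. Order the nonzero charges so that a positive one comes next whenever the partial sum is nonpositive, and a negative one otherwise. All partial sums lie in $(-Z,Z]$. By the pigeonhole principle, there is a nonempty group of at most $2Z$ charges with sum zero. Remove it and repeat. By (E'), each group contributes a positive amount to the left side of \eqref{gap}. For a given $Z$ only finitely many amounts can occur, and \eqref{gap} follows.

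Apply \eqref{FJ} with $J=I\cup\cB$, which contains $S$ by Lemma \ref{lem:field}. Placing neutral atoms in the states $\pi_i$ at the sites of $J$ gives a trial state for $\HH_0(-\tau)$. With \eqref{gap} and Proposition \ref{prop:SW} we obtain
\begin{equation}\label{low0}
E(y)\geq\cE_n(0,y)+c|I|+\mathcal C-CMR^{-n},
\end{equation}
where
\[
\mathcal C=\sum_{i<j}\frac{q_iq_j}{|y_i-y_j|}+\sum_{i\in I}\sum_{j\notin J}q_i\,(w*\bar\lambda_j)(y_i).
\]
Let $\varrho$ be the measure obtained by spreading each $q_i$ uniformly over $\Sigma_i$. The first sum in $\mathcal C$ is at least $\frac12D(\varrho,\varrho)-C|I|/R$. If $M\leq R^5$, then \eqref{small} gives $\mathcal C\geq-CR^{-1/4}|I|$, and hence $c|I|+\mathcal C\geq0$.

Now assume (P), and take $\Pi$ from Lemma \ref{lem:smear} with $J'$ the complement of $J$. By the mean value property, the second sum in $\mathcal C$ is at least
\[
D(\varrho,-\dv\Pi)-\frac{C|I|}R\geq-\frac14D(\varrho,\varrho)-C\|\Pi\|_{L^2}^2-\frac{C|I|}R .
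\]
For $j\notin I$, the potential of $\varrho$ is harmonic in $B(y_j,R/2)$ and agrees there with that of the point charges. So $\sum_{j\notin I}e_j^2\leq CR^{-3}D(\varrho,\varrho)$. By Lemma \ref{lem:dipole} and $\nu\leq|I|$,
\[
\|\Pi\|_{L^2}^2\leq CR^{-6}D(\varrho,\varrho)+CR^{-9}(M+a^2|I|).
\]
Therefore $\mathcal C\geq-C|I|/R-CMR^{-9}$. This gives $c|I|+\mathcal C\geq-CMR^{-9}$ for all $M$. It also gives $c|I|+\mathcal C\geq0$ when $MR^{-9}$ is small enough, because $\mathcal C=0$ if $I$ is empty.

By Lemma \ref{lem:K}, the terms with $m\geq n$ may be dropped from $\cE_n(0,y)$. So \eqref{up0} and \eqref{low0} prove part (ii). With $n=9$ they prove part (i), once the terms of low order are identified.

For $q=0$ we have $V^{(2)}=0$. Hence, for $m\leq8$, the recursion \eqref{SW} reads
\[
Y^{(m)}=V^{(m)}+\sum_{k+l=m,\ k,l\geq3}\big[\cL V^{(k)},V^{(l)}-\tfrac12\cO V^{(l)}\big].
\]
Since $(\cL\Phi)P=H_0^{-1}(1-P)\Phi P$ and $(\cO\Phi)P=(1-P)\Phi P$, we obtain \eqref{low}. Every term of $V^{(3)}$ and $V^{(4)}$ contains the dipole moment of an atom. So $K^{(3)}(y)=K^{(4)}(y)=0$ under (P). \qed

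\subsection{Proof of Corollary \ref{cor}}
Assume (D). By Schur's lemma, $P_iBP_i$ is a multiple of $P_i$ for every spin-independent operator $B$. Thus all $K^{(m)}(y)$ are numbers, the ground states of each atom have a common parity, and their densities are radial. In particular (P) holds, and $P_iV_{ij}^{(k)}P_i=P_jV_{ij}^{(k)}P_j=0$ by Newton's theorem.

In \eqref{low}, the first term therefore vanishes, and so do the contributions of two different pairs of atoms. Hence $K^{(5)}=0$ and $K^{(6)}=-\sum_{i<j}\sigma_{ij}|y_i-y_j|^{-6}$, where
\begin{equation}\label{sigma}
\sigma_{ij}P=|y_i-y_j|^6\,PV_{ij}^{(3)}(h_i+h_j)^{-1}V_{ij}^{(3)}P .
\end{equation}
By rotation invariance $\sigma_{ij}$ does not depend on $y$. These are the constants in \eqref{old}. Under the inversion of all electron coordinates, $V^{(3)}$ is even and $V^{(4)}$ is odd, so $K^{(7)}=0$. Finally, $K^{(8)}$ is a sum of bounded constant multiples of $|y_i-y_j|^{-8}$. Theorem \ref{thm:neutral}(i) now gives \eqref{london}.

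To prove \eqref{force}, let $M\leq R^8$ and $\mathcal W=\sum_{6\leq m<52}K^{(m)}$. By Theorem \ref{thm:neutral}(ii),
\begin{equation}\label{close}
|W-\mathcal W|\leq CMR^{-52}\leq CR^{-44}
\end{equation}
within distance one of $y$. By the proof of Lemma \ref{lem:K}, each $K^{(m)}$ is a sum over graphs of terms $R^{-m}t_G(\bi)$, with bounded coefficients independent of $y$. In a derivative with respect to $y_j$, one vertex is fixed at $j$. We sum over the others along a spanning tree, using $\sum_{i'}|t_\alpha(i,i')|\leq C\log(2M)$. This gives $|\nabla_{y_j}K^{(m)}|\leq CR^{-m-1}(\log R)^m$, and it shows that the second derivatives are bounded. Using the explicit form of $K^{(8)}$, we get
\begin{equation}\label{gradW}
|\nabla_{y_j}\mathcal W-\nabla_{y_j}K^{(6)}|\leq CR^{-9}.
\end{equation}

We transfer this estimate to $W$ by Hunziker's distortion \cite{Hu}. Let $\Psi$ be a normalized ground state of $H(y)$. Since $E(y)<0$ by \eqref{london}, Hardy's inequality gives $\|\nabla\Psi\|^2\leq2N^{3/2}\|\nabla\Psi\|$, so $\|\nabla\Psi\|^2\leq4N^3$. For small $\xi\in\R^3$, the map $x\mapsto x+\xi\,\theta(|x-y_j|)$ is a diffeomorphism. It moves $y_j$ by $\xi$ and fixes the other nuclei. Let $y^\xi$ be the new configuration, let $\Psi_\xi$ be the unitarily transported wave function, and put $F(\xi)=\lan\Psi_\xi,H(y^\xi)\Psi_\xi\ran$.

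After changing variables back, the coefficients of the kinetic energy have bounded derivatives in $\xi$. The first two derivatives of each Coulomb term are bounded by a constant times the modulus of that term. So the first two derivatives of $F$ are at most $CN^3\leq CR^{24}$, and
\[
W(y^\xi)\leq W(y)+\nabla F(0)\cdot\xi+CR^{24}|\xi|^2 .
\]
This shows that $W$ is locally Lipschitz, and that $\nabla_{y_j}W(y)=\nabla F(0)$ wherever $W$ is differentiable. Combining it with \eqref{close} gives
\[
\big(\nabla_{y_j}\mathcal W(y)-\nabla F(0)\big)\cdot\xi\leq CR^{24}|\xi|^2+CR^{-44}.
\]
Taking $|\xi|=R^{-34}$ in all directions, we find $|\nabla_{y_j}\mathcal W(y)-\nabla F(0)|\leq CR^{-10}$. Together with \eqref{gradW}, this proves \eqref{force}. \qed

\end{document}
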